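\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the shifted stochastic sewing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shifted stochastic sewing lemma of Matsuda and Perkowski [\emph{Forum Math.\ Sigma} 12: e52, 2024] gives the convergence in $L_m$ of Riemann sums of an adapted two-parameter process. Its assumption on conditional expectations involves an earlier time and may be singular in the time gap. We present a short proof of this lemma, for the whole range of exponents, along arbitrary partitions, and with the same dependence of the constants on the parameters. The proof rests on a single a priori bound, from which convergence, the error estimates and uniqueness all follow directly. The only result that we quote is the Burkholder--Davis--Gundy inequality.
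\end{abstract}

\section{Introduction and the main theorem}

Many integrals are defined as limits of sums
\begin{equation}\label{eq:sum}
  \sum_{[s,t]\in\pi} A_{s,t}
\end{equation}
over partitions $\pi$ of an interval, as the mesh $\abs{\pi}$ tends to zero. A sewing lemma deduces the existence of the limit from bounds on the defect of additivity
\begin{equation*}
  \delta A_{s,u,t} := A_{s,t}-A_{s,u}-A_{u,t}, \qquad s<u<t.
\end{equation*}
In the deterministic lemma of Gubinelli~\cite{Gub} and of Feyel and de La Pradelle~\cite{FdLP}, the defect has to be of order $(t-s)^{1+\epsilon}$. L\^e~\cite{Le20} discovered that for adapted random $A$ the order $(t-s)^{1/2+\epsilon}$ in $L_m(\P)$ is enough, provided that $\E[\delta A_{s,u,t}\mid\cF_s]$ is of order $(t-s)^{1+\epsilon}$; see \cite{But} for an introduction. Gerencs\'er~\cite{Ger} moved the conditioning back to the time $s-M(t-s)$.

Matsuda and Perkowski~\cite{MP} then allowed conditioning at an earlier time $v$ with a bound that is singular in $s-v$. This suits functionals of a fractional Brownian motion, whose increments decorrelate from the past only gradually. Their result is used in \cite{MP} for stochastic integrals and local times, and in \cite{MM} for pathwise uniqueness of rough differential equations. Our purpose is to give it a short proof.

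Fix $T\in(0,\infty)$, $m\in[2,\infty)$, $M\in[0,\infty)$ and a filtration $(\cF_t)_{t\in[0,T]}$. Write $\norm{\cdot}$ for the norm of $L_m(\P)$ and $\E_s$ for $\E[\,\cdot\mid\cF_s]$. A \emph{germ} is a family $(A_{s,t})_{0\le s\le t\le T}$ of $\R^d$-valued random variables in $L_m(\P)$ such that $A_{s,t}$ is $\cF_t$-measurable and $A_{s,s}=0$. A triple $(v,s,t)$ is \emph{admissible} if
\begin{equation*}
  0\le v<s<t\le T \quad\text{and}\quad M(t-s)\le s-v.
\end{equation*}

\begin{theorem}[{\cite[Theorem~1.1]{MP}}]\label{thm:main}
Let $\Gamma_1,\Gamma_2,\alpha,\beta_1,\beta_2\in[0,\infty)$, with
\begin{equation}\label{eq:exponents}
  \beta_1>1,\qquad \beta_2>\tfrac12,\qquad \beta_1-\alpha>\tfrac12.
\end{equation}
Let $A$ be a germ which, for all $0\le s<u<t\le T$, satisfies
\begin{align}
  \norm{\E_v\,\delta A_{s,u,t}} &\le \Gamma_1 (s-v)^{-\alpha}(t-s)^{\beta_1}
  \quad\text{if $(v,s,t)$ is admissible}, \label{eq:H1}\\
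  \norm{\delta A_{s,u,t}} &\le \Gamma_2 (t-s)^{\beta_2}. \label{eq:H2}
\end{align}
Then, up to modifications, exactly one $\R^d$-valued process $(\cA_t)_{t\in[0,T]}$ has the following two properties.
\begin{itemize}
  \item It is adapted, $\cA_0=0$, and $\cA_t\in L_m(\P)$ for all $t$.
  \item For some finite constants $C_1,C_2,C_3$,
  \begin{align}
    \norm{\E_v[\cA_t-\cA_s-A_{s,t}]} &\le C_1 (s-v)^{-\alpha}(t-s)^{\beta_1}, \label{eq:C1}\\
    \norm{\cA_t-\cA_s-A_{s,t}} &\le C_2 (t-s)^{\beta_1-\alpha}+C_3 (t-s)^{\beta_2}, \label{eq:C2}
  \end{align}
  where \eqref{eq:C1} holds for all admissible $(v,s,t)$ and \eqref{eq:C2} for all $s\le t$.
\end{itemize}
With $\kappa_{m,d}$ the Burkholder--Davis--Gundy constant in \eqref{eq:BDG}, one may take
\begin{equation*}
  C_1\lesssim_{\beta_1}\Gamma_1,\qquad
  C_2\lesssim_{\alpha,\beta_1,\beta_2,M}\kappa_{m,d}\Gamma_1,\qquad
  C_3\lesssim_{\alpha,\beta_1,\beta_2,M}\kappa_{m,d}\Gamma_2.
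\end{equation*}
Moreover, for every $\tau\in[0,T]$, the sums \eqref{eq:sum} over partitions $\pi$ of $[0,\tau]$ converge to $\cA_\tau$ in $L_m(\P)$ as $\abs{\pi}\to0$.
\end{theorem}

\begin{remark}
We have spelled out two conventions that are tacit in \cite{MP}: the endpoint $t=T$ is allowed in \eqref{eq:H2}, and $A_{s,t}\in L_m(\P)$. The latter is forced by the conclusion, through \eqref{eq:C2}. A remark in \cite{MP} adds that $\kappa_{m,d}$ can be dropped from $C_2$ under an extra condition on the exponents. That refinement is not part of the theorem, and we do not reprove it.
\end{remark}

\begin{remark}
The proof gives an explicit rate. If $0<\epsilon<\min\{\beta_1-1,\,\beta_1-\alpha-\frac12,\,\beta_2-\frac12\}$ and $\pi$ is a partition of $[0,\tau]$, then letting $\abs{\pi'}\to0$ in \eqref{eq:cauchy} below yields
\begin{equation*}
  \Big\lVert \cA_\tau-\sum_{[s,t]\in\pi}A_{s,t}\Big\rVert
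  \lesssim_{\alpha,\beta_1,\beta_2,M,\epsilon}
  \kappa_{m,d}\,\abs{\pi}^{\epsilon}\big(\Gamma_1\tau^{\beta_1-\alpha-\epsilon}+\Gamma_2\tau^{\beta_2-\epsilon}\big).
\end{equation*}
\end{remark}

\begin{remark}
The only property of $\R^d$ that we use, besides completeness, is \eqref{eq:BDG}. Suppose that martingale differences in a separable Banach space satisfy
$\norm{\sum_{i\le N}X_i}\le\kappa N^{1/p}\max_i\norm{X_i}$ for some $p\in(1,2]$ and $\kappa\ge1$. Then the theorem and its proof hold in that space, with $\frac12$ replaced by $\frac1p$ and $\kappa_{m,d}$ by $\kappa$. An extension of this kind, in the spirit of \cite{Le23}, was suggested in \cite{MP}.
\end{remark}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite[Section~2 and Appendix~A]{MP}, which already incorporates a simplification due to L\^e. It expands the error of a Riemann sum by the dyadic allocation lemma of Yaskov~\cite{Yas} and L\^e~\cite{Le20}. At each dyadic level it separates the terms into residue classes and subtracts conditional expectations. It then repeats this operation on the conditional expectations, to a depth that grows with the level. The whole iteration is run a second time to compare two partitions, after they have been coarsened to almost uniform ones.

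The proof in Section~\ref{sec:proof} needs none of these constructions, because of two observations. First, the shift can be removed before any martingale appears, if we estimate and center the whole remainder instead of the individual defects. Second, the Riemann sums along a fixed partition form a germ, which satisfies the assumptions with constants that are small with the mesh. Hence one estimate also takes care of arbitrary partitions.

The individual steps have precedents. Lemma~\ref{lem:bound} is a stochastic analogue of the deterministic \emph{sewing bound}, see \cite{Gub,FdLP} and \cite[Theorem~5.7]{ABZ}, and its first step is the deterministic argument. Its second step sums over intervals that shrink geometrically towards a singularity, as in \cite[Lemma~2.3]{BFG}. Its third step is the martingale case of L\^e's argument~\cite{Le20}. A similar dyadic scheme was used by Peligrad, Utev and Wu~\cite{PUW} to bound stationary sums by their conditional expectations. Restricting one partition to all subintervals, as in Lemma~\ref{lem:partition}, is familiar from the work of Brault and Lejay~\cite{BL} on nonlinear sewing.

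\subsubsection*{Notation}
The symbol $\lesssim_{a,b,\dots}$ denotes an inequality up to a factor that depends only on $a,b,\dots$. We identify a partition with its set of points. Let $(\cG_i)$ be a filtration, and let $X_1,\dots,X_N$ be $\R^d$-valued, adapted and in $L_m(\P)$, with $\E[X_i\mid\cG_{i-1}]=0$ for $i\ge2$. The Burkholder--Davis--Gundy inequality~\cite{BDG}, followed by Minkowski's inequality in $L_{m/2}(\P)$, gives
\begin{equation}\label{eq:BDG}
  \Big\lVert\sum_{i=1}^N X_i\Big\rVert
  \le\kappa_{m,d}\Big\lVert\Big(\sum_{i=1}^N\abs{X_i}^2\Big)^{1/2}\Big\rVert
  \le\kappa_{m,d}\,N^{1/2}\max_{i}\norm{X_i}.
\end{equation}
Here $\kappa_{m,d}\in[1,\infty)$ is the best constant in the first inequality.

\section{Proof of the main theorem}\label{sec:proof}

Set $\theta:=\min\{\beta_1-\alpha,\beta_2\}>\frac12$. We call a germ $R$ \emph{negligible} if, for some $K<\infty$,
\begin{equation}\label{eq:negligible}
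  \norm{\E_vR_{s,t}}\le K(s-v)^{-\alpha}(t-s)^{\beta_1},
  \qquad
  \norm{R_{s,t}}\le K(t-s)^{\theta}
\end{equation}
for all admissible $(v,s,t)$ and all $s\le t$, respectively. Negligible germs form a vector space. The main lemma says that such a germ is controlled by its defect alone, however large $K$ is.

\begin{lemma}\label{lem:bound}
Assume \eqref{eq:exponents}. Let $R$ be a negligible germ such that \eqref{eq:H1} and \eqref{eq:H2} hold with $R$ in place of $A$. Then, for all admissible $(v,s,t)$ and all $s\le t$, respectively,
\begin{align}
  \norm{\E_vR_{s,t}}&\le c_1\Gamma_1(s-v)^{-\alpha}(t-s)^{\beta_1}, \label{eq:R1}\\
  \norm{R_{s,t}}&\le c\,\kappa_{m,d}\big(\Gamma_1(t-s)^{\beta_1-\alpha}+\Gamma_2(t-s)^{\beta_2}\big), \label{eq:R2}
\end{align}
where $c_1:=(1-2^{1-\beta_1})^{-1}$ and $c$ depends only on $\alpha,\beta_1,\beta_2,M$.
\end{lemma}

\begin{proof}
Set $\omega(h):=c_1\Gamma_1h^{\beta_1-\alpha}+\Gamma_2h^{\beta_2}$, so that $\omega(\lambda h)\le\lambda^\theta\omega(h)$ for $\lambda\in[0,1]$. We will use the identity
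\begin{equation}\label{eq:split}
  R_{s,t}=R_{s,u}+R_{u,t}+\delta R_{s,u,t}.
\end{equation}

\emph{Step 1: the shifted estimate.}
Let $K_1<\infty$ be the least constant in the first inequality of \eqref{eq:negligible}. Let $(v,s,t)$ be admissible and let $u$ be the midpoint of $[s,t]$. Then $(v,s,u)$ and $(v,u,t)$ are admissible and $u-v\ge s-v$. Hence \eqref{eq:split} and \eqref{eq:H1} give
\begin{equation*}
  \norm{\E_vR_{s,t}}\le(2^{1-\beta_1}K_1+\Gamma_1)(s-v)^{-\alpha}(t-s)^{\beta_1}.
\end{equation*}
Thus $K_1\le2^{1-\beta_1}K_1+\Gamma_1$, which is \eqref{eq:R1} because $\beta_1>1$.

\emph{Step 2: removing the shift.}
Let $h:=t-s>0$, $q:=\frac{M+1}{M+2}$ and $u:=s+qh$. Since $u-s=(M+1)(t-u)$, the triple $(s,u,t)$ is admissible, and \eqref{eq:R1} gives $\norm{\E_sR_{u,t}}\le c_1\Gamma_1h^{\beta_1-\alpha}$. By \eqref{eq:split} and \eqref{eq:H2},
\begin{equation*}
  \norm{\E_sR_{s,s+h}}\le\norm{\E_sR_{s,s+qh}}+\omega(h).
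\end{equation*}
We iterate this inequality. As $\norm{R_{s,s+q^kh}}\to0$ by \eqref{eq:negligible}, we obtain
\begin{equation}\label{eq:unshifted}
  \norm{\E_sR_{s,t}}\le\sum_{k\ge0}\omega(q^kh)\le c_2\,\omega(t-s),
  \qquad c_2:=(1-q^\theta)^{-1}.
\end{equation}

\emph{Step 3: centering.}
Define the germ $G_{s,t}:=R_{s,t}-\E_sR_{s,t}$. Then $\E_sG_{s,t}=0$, and by the tower property $\E_s\,\delta G_{s,u,t}=0$. Moreover,
\begin{equation*}
  \delta G_{s,u,t}=\delta R_{s,u,t}-\E_sR_{s,t}+\E_sR_{s,u}+\E_uR_{u,t},
\end{equation*}
so \eqref{eq:H2} and \eqref{eq:unshifted} give $\norm{\delta G_{s,u,t}}\le(1+3c_2)\,\omega(t-s)$.

Fix $s<t$, and write $h:=t-s$ and $t^n_i:=s+i2^{-n}h$. Both
\begin{equation*}
  S_n:=\sum_{i=0}^{2^n-1}G_{t^n_i,\,t^n_{i+1}}
  \qquad\text{and}\qquad
  S_n-S_{n+1}=\sum_{i=0}^{2^n-1}\delta G_{t^n_i,\,t^{n+1}_{2i+1},\,t^n_{i+1}}
\end{equation*}
are sums of $2^n$ martingale differences. Therefore \eqref{eq:BDG} gives
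\begin{align*}
  \norm{S_n}&\le2\kappa_{m,d}K\,2^{-n(\theta-1/2)}h^\theta,\\
  \norm{S_n-S_{n+1}}&\le\kappa_{m,d}(1+3c_2)\,2^{-n(\theta-1/2)}\omega(h),
\end{align*}
where the first line uses \eqref{eq:negligible}. Since $\theta>\frac12$, we have $S_n\to0$, and so
\begin{equation*}
  \norm{G_{s,t}}=\norm{S_0}\le\sum_{n\ge0}\norm{S_n-S_{n+1}}
  \le\kappa_{m,d}\,\frac{1+3c_2}{1-2^{1/2-\theta}}\,\omega(h).
\end{equation*}
Adding \eqref{eq:unshifted} proves \eqref{eq:R2} with $c:=c_1(1+4c_2)/(1-2^{1/2-\theta})$.
\end{proof}

We now regard Riemann sums as germs. For a finite set $\pi\subset[0,T]$ and $s<t$, let $A^\pi_{s,t}$ be the sum \eqref{eq:sum} along the partition $\{s,t\}\cup(\pi\cap[s,t])$ of $[s,t]$. With $A^\pi_{s,s}:=0$, this defines a germ $A^\pi$, and $A^\emptyset=A$.

\begin{lemma}\label{lem:partition}
Let $A$ be as in Theorem~\ref{thm:main} and let $\pi$ be a partition of $[0,T]$.
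\begin{enumerate}
  \item[\textup{(a)}] For $0\le\epsilon\le\theta$, the germ $A^\pi$ satisfies \eqref{eq:H1} and \eqref{eq:H2} with $\Gamma_i$ replaced by $\Gamma_i\abs{\pi}^\epsilon$ and $\beta_i$ by $\beta_i-\epsilon$, for $i=1,2$.
  \item[\textup{(b)}] The germ $A^\pi-A$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\subset[0,T]$ be finite and let $s<u<t$. Inserting the point $u$ changes at most one term of a Riemann sum, so
\begin{equation}\label{eq:insert}
  \delta A^\rho_{s,u,t}=A^\rho_{s,t}-A^{\rho\cup\{u\}}_{s,t}=
  \begin{cases}
    0 & \text{if } u\in\rho,\\
    \delta A_{s',u,t'} & \text{if } u\notin\rho,
  \end{cases}
\end{equation}
where $s'<u<t'$ are the neighbours of $u$ in $\rho\cup\{s,t\}$. Note that $[s',t']\subset[s,t]$. Thus, if $(v,s,t)$ is admissible, then so is $(v,s',t')$, and $(s'-v)^{-\alpha}\le(s-v)^{-\alpha}$.

For (a), take $\rho=\pi$. Then $t'-s'\le\min\{\abs{\pi},t-s\}$, so $(t'-s')^{\beta_i}\le\abs{\pi}^\epsilon(t-s)^{\beta_i-\epsilon}$, and the claim follows from the assumptions on $A$.

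For (b), start from $\rho=\emptyset$ and insert the points of $\pi\cap(s,t)$ one at a time. By \eqref{eq:insert}, $A_{s,t}-A^\pi_{s,t}$ is a sum of at most $\#\pi$ terms $\delta A_{s',u,t'}$ with $[s',t']\subset[s,t]$. Hence \eqref{eq:negligible} holds with $K=\#\pi\cdot\max\{\Gamma_1,\Gamma_2T^{\beta_2-\theta}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:bound} three times. Below, $\pi$ and $\pi'$ are partitions of $[0,T]$.

\emph{Convergence.}
Fix $0<\epsilon<\min\{\beta_1-1,\theta-\frac12\}$, so that the exponents $(\alpha,\beta_1-\epsilon,\beta_2-\epsilon)$ still satisfy \eqref{eq:exponents}. The germ $A^\pi-A^{\pi'}$ is negligible by Lemma~\ref{lem:partition}(b). As $T<\infty$, it is also negligible for the lowered exponents. By Lemma~\ref{lem:partition}(a), it satisfies \eqref{eq:H1} and \eqref{eq:H2} with these exponents and with the constants $\Gamma_i(\abs{\pi}^\epsilon+\abs{\pi'}^\epsilon)$. Therefore \eqref{eq:R2} gives
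\begin{multline}\label{eq:cauchy}
  \norm{A^\pi_{s,t}-A^{\pi'}_{s,t}}\\
  \lesssim_{\alpha,\beta_1,\beta_2,M,\epsilon}
  \kappa_{m,d}\,(\abs{\pi}^\epsilon+\abs{\pi'}^\epsilon)
  \big(\Gamma_1(t-s)^{\beta_1-\alpha-\epsilon}+\Gamma_2(t-s)^{\beta_2-\epsilon}\big).
\end{multline}
Hence $I_{s,t}:=\lim_{\abs{\pi}\to0}A^\pi_{s,t}$ exists in $L_m(\P)$. Lemma~\ref{lem:partition}(a) also shows that $\delta A^\pi_{s,u,t}\to0$, so $\delta I=0$. Let $\cA_t$ be an $\cF_t$-measurable version of $I_{0,t}$. Then $\cA_0=0$ and $\cA_t-\cA_s=I_{s,t}$. For $\tau>0$, any partition of $[0,\tau]$ extends to a partition of $[0,T]$ with the same mesh, so the sums \eqref{eq:sum} over $[0,\tau]$ converge to $\cA_\tau$.

\emph{Estimates.}
By Lemma~\ref{lem:partition} with $\epsilon=0$, the germ $A^\pi-A$ is negligible and satisfies \eqref{eq:H1} and \eqref{eq:H2} with the constants $2\Gamma_1$ and $2\Gamma_2$. We apply Lemma~\ref{lem:bound} to it and let $\abs{\pi}\to0$. Since $\E_v$ is continuous on $L_m(\P)$, this gives \eqref{eq:C1} and \eqref{eq:C2} with
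\begin{equation*}
  C_1=2c_1\Gamma_1,\qquad C_2=2c\,\kappa_{m,d}\Gamma_1,\qquad C_3=2c\,\kappa_{m,d}\Gamma_2.
\end{equation*}

\emph{Uniqueness.}
Let $\tilde{\cA}$ be another process with the two stated properties. The germ $R_{s,t}:=(\cA_t-\cA_s)-(\tilde{\cA}_t-\tilde{\cA}_s)$ is negligible by \eqref{eq:C1} and \eqref{eq:C2}, and $\delta R=0$. Lemma~\ref{lem:bound} with $\Gamma_1=\Gamma_2=0$ shows that $\cA_t-\tilde{\cA}_t=R_{0,t}=0$ almost surely, for every $t$.
\end{proof}

\end{document}
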